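\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\irr}{\mathrm{irr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\dv}{div}
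\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}

\title{Elliptic curves on toric surfaces via interior lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barash and Tyomkin that counts the
irreducible components of genus-one Severi varieties on toric surfaces in
characteristic zero. Each component is the closure of an explicit family of
theta products, and a member of the family is written down from the
barycentric coordinates of an interior lattice point of the polygon. The
argument is the same for all polygons.
\end{abstract}

\maketitle

\section{Introduction}

Consider the polarized toric surface $(X_\Delta,\CO(\Delta))$ of a convex
lattice polygon $\Delta\subset\RR^2$. The integral members of $|\CO(\Delta)|$
that have geometric genus $g$ and lie in the smooth locus of $X_\Delta$ form
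the \emph{Severi variety} $V^\irr_{g,\Delta}$. The purpose of this note is to
give a simpler proof of the following result of Barash and Tyomkin
\cite{BT25}. We write $\Delta^\circ$ for the interior of $\Delta$ and
$\partial\Delta$ for its boundary.

\begin{Mtheorem}
Over any algebraically closed field of characteristic zero, and for any convex
lattice polygon $\Delta$, the variety $V^\irr_{1,\Delta}$ has as many
irreducible components as there are affine sublattices $M\subseteq\ZZ^2$ such
that
\begin{enumerate}
\item $\partial\Delta\cap M=\partial\Delta\cap\ZZ^2$, and
\item $\Delta^\circ\cap M\ne\emptyset$.
\end{enumerate}
\end{Mtheorem}

Harris \cite{Har86} proved that Severi varieties of plane curves are
irreducible, and Tyomkin \cite{Tyo14} showed that on other toric surfaces this
can fail already in genus one. Lang and Tyomkin proved, both tropically and by
deforming Harnack curves, that the number of sublattices above is a lower
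bound \cite[Theorem~A]{LT23}. They also established equality for the polygons
known as kites \cite[Proposition~3.1]{LT23}.

The general case is proved in \cite{BT25} by decomposing a substack of
$\mathcal M_{1,l}$, where $l=|\partial\Delta\cap\ZZ^2|$, with the help of a
homogeneous Smith normal form. Most of the work there goes into finding the
candidate components that must be discarded. Marked points may be forced to
collide, which leads to polygons of width one. The map to $X_\Delta$ may be a
multiple cover of an elliptic or a rational curve, which leads to twice a
primitive triangle. These exceptions are then matched with condition (2) by
classifying the polygons without interior lattice points.

We need none of these steps, because we use condition (2) constructively. Write
an interior lattice point as a convex combination, with positive weights, of
the boundary lattice points. Cut the circle
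$\RR/\ZZ\subset\CC/(\ZZ+\tau\ZZ)$ into arcs whose lengths are the weights. The
cut points are distinct, and they satisfy the relations required by Abel's
theorem to define a map to $X_\Delta$. For large $\operatorname{Im}\tau$ this
map is birational onto its image, because the cotangent is monotone
(Proposition~\ref{prop:exist}). The moduli stacks are replaced by the product
of a half-plane, an affine space and a torus. The only prior result on Severi
varieties that we use is the standard Theorem~\ref{thm:dim}, on which
\cite{BT25} relies as well; in particular, we do not use the lower bound of
\cite{LT23}. Our proof is complex analytic, and other fields are reached by
the Lefschetz principle.

Several ingredients come from earlier work. Marking the boundary points and
separating components by the order of a torsion class is the method of
\cite{Tyo14,LT23,BT25}, and the change of lattice in \S\ref{subsec:end}
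follows \cite{LT23}. Proposition~\ref{prop:family} is analogous to Boissy's
description of the strata of meromorphic differentials in genus one
\cite[\S4]{Boi15}. The relation between cyclically ordered points on an
elliptic curve and interior lattice points was found by Boutillier, Cimasoni
and de Tili\`ere \cite[Proposition~29 of the arXiv version]{BCT23} in their
study of dimers and genus-one Harnack curves. The limit
$\operatorname{Im}\tau\to\infty$ gives the parametrization of rational Harnack
curves used by Kenyon and Okounkov \cite[\S4.1]{KO06}. Our contribution is to
observe that this construction, with a direct check of birationality, replaces
the case analysis of \cite{BT25}. Whatever we need from these works is proved
below.

\section{Preliminaries}

\subsection*{Conventions and notation}
The universal curve over $|\CO(\Delta)|$ is defined over $\overline\QQ$, and
the Severi variety is cut out by constructible conditions on its geometric
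fibers. Hence its formation commutes with extensions of algebraically closed
fields, and such extensions preserve the number of irreducible components. We
therefore work over $\CC$, and set $V:=V^\irr_{1,\Delta}$.

Unless we say ``Zariski'', the topology is the Euclidean one. We use the
following textbook facts; see, e.g., \cite{GR84}. The complement of a proper
closed analytic subset of a connected complex manifold is connected and dense.
A holomorphic map with discrete fibers from an $l$-dimensional manifold cannot
have its image in a variety of smaller dimension, and it is open if the target
is an $l$-dimensional manifold. The irreducible components of a complex
algebraic variety are the closures of the connected components of its smooth
locus.

\subsection{Lattice polygons}
Let $v_1,\dots,v_l$ be the lattice points of $\partial\Delta$ in
counterclockwise order, with indices read modulo $l$, and set
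\[
e_i=(a_i,b_i):=v_i-v_{i-1}.
\]
These vectors are primitive and sum to zero. We have $e_i=e_j$ exactly when
the segments $[v_{i-1},v_i]$ and $[v_{j-1},v_j]$ lie on the same side of
$\Delta$, and we call $e_i$ the \emph{direction} of that side. Choose integral
affine coordinates in which $v_0=(0,0)$ and $v_1=(1,0)$, so that $\Delta$ lies
in the upper half-plane. Set
\[
r:=\gcd(b_1,\dots,b_l)\qquad\text{and}\qquad M_k:=\ZZ\times k\ZZ .
\]
The $e_i$ generate $M_r$, and so do the $v_i$. Thus, \emph{the affine
sublattices satisfying condition \textup{(1)} of the Main Theorem are the
$M_k$, where $k$ is a positive divisor of $r$.}

\begin{lemma}\label{lem:point}
If $k\mid r$ and $\Delta^\circ\cap M_k\neq\emptyset$, then $\Delta^\circ$
contains a lattice point $m=(m_1,m_2)$ with $\gcd(m_2,r)=k$.
\end{lemma}

\begin{proof}
If $k=r$, any point of $\Delta^\circ\cap M_r$ will do. If $k<r$, take a vertex
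$(s,kh)$ of $\Delta$ with $h\ge1$. The triangle it spans with $v_0$ and $v_1$
contains the segment $[\frac sh,\frac{s+h-1}{h}]\times\{k\}$. One of
$s,\dots,s+h-1$ is divisible by $h$, so this segment contains a lattice point.
That point is not in $M_r$, hence not in $\partial\Delta$.
\end{proof}

\subsection{Curves on toric surfaces}
Our reference for toric geometry is \cite{CLS11}. Let $x,y$ be the coordinates
on the torus $\TT\subset X_\Delta$, and put $\chi^w:=x^{w_1}y^{w_2}$ for
$w\in\ZZ^2$. A side $S$ with direction $e$ corresponds to a one-dimensional
orbit $O_S$, along which $\chi^w$ has order $\det(e,w)$. If $\det(e,w)=1$,
then
\begin{equation}\label{eq:chart}
(\chi^e,\chi^w)\colon \TT\cup O_S\longrightarrow\CC^*\times\CC
\end{equation}
is an isomorphism taking $O_S$ to $\CC^*\times\{0\}$. A line bundle on
$X_\Delta$ is determined by its degrees on the curves $\overline O_S$, and the
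degree of $\CO(\Delta)$ on $\overline O_S$ is the lattice length of $S$. The
sections of $\CO(\Delta)$ are the Laurent polynomials supported in $\Delta$,
and the curves in $|\CO(\Delta)|$ have arithmetic genus
$|\Delta^\circ\cap\ZZ^2|$.

Let $V^\tr\subseteq V$ be the Zariski open set of curves that avoid the
zero-dimensional orbits and meet every $O_S$ transversally.

\begin{theorem}[{\cite[Lemma~2.6 and Proposition~2.7]{CHT23}; see also
\cite[\S2.2]{LT23}}]\label{thm:dim}
The set $V$ is Zariski locally closed in $|\CO(\Delta)|$, each of its
irreducible components has dimension $l$, and $V^\tr$ is dense in $V$.
\end{theorem}

\begin{definition}
A \emph{$\Delta$-parametrization} $(E;\bp;x,y)$ consists of a smooth
projective curve $E$ of genus one, distinct points $p_1,\dots,p_l\in E$, and
non-zero rational functions $x,y$ on $E$ such that
\begin{enumerate}
\item[(P1)] $\dv(x)=-\sum_i b_ip_i$ and $\dv(y)=\sum_i a_ip_i$; equivalently,
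$\dv(\chi^w)=\sum_i\det(e_i,w)\,p_i$ for all $w\in\ZZ^2$;
\item[(P2)] for the direction $e$ of each side, the function $\chi^e$ takes
pairwise distinct values at the points $p_i$ with $e_i=e$.
\end{enumerate}
By (P1), the values in (P2) are finite and non-zero.
\end{definition}

\begin{lemma}\label{lem:dict}
For every $\Delta$-parametrization, the map $f=(x,y)\colon E\to X_\Delta$ is
the normalization of a curve of $V^\tr$. Every curve of $V^\tr$ arises in this
way, from a $\Delta$-parametrization that is unique up to isomorphism and up
to permuting points $p_i$ with equal $e_i$.
\end{lemma}

\begin{proof}
By (P1) and \eqref{eq:chart}, $f$ maps $E\setminus\{p_1,\dots,p_l\}$ to $\TT$,
and at $p_i$ it is an immersion transversal to the orbit $O_S$ of the side
with direction $e_i$. By (P2), the points $f(p_i)$ are distinct. So the fiber
of $f$ through $p_1$ is a single reduced point, and $f$ is birational onto its
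image $C$. This curve avoids the zero-dimensional orbits, hence is a Cartier
divisor. It meets each $O_S$ transversally, in as many points as the lattice
length of $S$. Thus $C\in|\CO(\Delta)|$, and $[C]\in V^\tr$.

Conversely, let $E$ be the normalization of $[C]\in V^\tr$. For each side $S$,
label the points of $C\cap O_S$ by the indices $i$ with
$[v_{i-1},v_i]\subseteq S$; this is the only choice to be made. Transversality
gives (P1), and (P2) holds because $\chi^e$ is a coordinate on $O_S$.
\end{proof}

\subsection{Theta products}
For $\tau$ in the upper half-plane $\HH$, set $\Lambda_\tau:=\ZZ+\tau\ZZ$,
$q:=\exp(2\pi\ii\,\tau)$, and
\[
\theta(\zeta):=\sin(\pi\zeta)\prod_{n\ge1}
\bigl(1-2q^n\cos(2\pi\zeta)+q^{2n}\bigr).
\]
Up to a factor depending only on $\tau$, this is Jacobi's odd theta function.
It is holomorphic in $(\zeta,\tau)$, its zeros in $\zeta$ are simple and form
the lattice $\Lambda_\tau$, and it tends to $\sin(\pi\zeta)$ as
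$\operatorname{Im}\tau\to\infty$. Moreover,
\[
\theta(\zeta+1)=-\theta(\zeta),\qquad
\theta(\zeta+\tau)=-\exp\bigl(-\pi\ii\,(\tau+2\zeta)\bigr)\,\theta(\zeta).
\]
Consequently, if $n_i\in\ZZ$ and $z_i\in\CC$ satisfy $\sum n_i=0$ and
$\sum n_iz_i\in\ZZ$, then $\prod\theta(\zeta-z_i)^{n_i}$ is a rational
function on $\CC/\Lambda_\tau$ with divisor $\sum n_i[z_i]$.

\section{The proof of the main result}

We partition $V^\tr$ into subsets $V_k$ indexed by the divisors of $r$. We
first show that the closures of the non-empty $V_k$ are the irreducible
components of $V$, and then that $V_k$ is non-empty exactly when
$\Delta^\circ\cap M_k$ is.

\subsection{The irreducible components}
Let $(E;\bp;x,y)$ be a $\Delta$-parametrization of $[C]\in V^\tr$. The class
\[
t(C):=\Bigl[\sum_{i=1}^l\frac{b_i}{r}\,p_i\Bigr]\in\Pic^0(E)
\]
depends only on $C$ by Lemma~\ref{lem:dict}, and $r\cdot t(C)=0$ by (P1).
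Hence
\[
V^\tr=\bigsqcup_{k\mid r}V_k,\qquad\text{where}\quad
V_k:=\{[C]\in V^\tr : t(C)\text{ has order }r/k\}.
\]

For $m=(m_1,m_2)\in\ZZ^2$, set
\[
P_m:=\HH\times
\Bigl\{\bz\in\CC^l : z_1=0,\ \sum_{i=1}^l z_ie_i=-m\Bigr\}\times(\CC^*)^2 .
\]
Since $e_2,\dots,e_l$ span $\RR^2$, the middle factor is an affine space of
dimension $l-3$. So $P_m$ is a connected manifold of dimension $l$. To
$(\tau,\bz,\bc)\in P_m$ we attach the curve $E=\CC/\Lambda_\tau$, the points
$p_i=[z_i]$, and the rational functions
\begin{equation}\label{eq:xy}
x=c_1\prod_{i=1}^l\theta(\zeta-z_i)^{-b_i},\qquad
y=c_2\prod_{i=1}^l\theta(\zeta-z_i)^{a_i},
\end{equation}
which satisfy (P1). Let $U_m\subseteq P_m$ be the set where the $p_i$ are
distinct and (P2) holds. It is obtained by removing first the zeros of the
functions $\theta(z_i-z_j)$ with $i\ne j$, and then the zeros of the
holomorphic functions $\chi^{e_i}(p_i)-\chi^{e_i}(p_j)$ with $i\ne j$ and
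$e_i=e_j$. Thus $U_m$ is open, and it is connected or empty.
Lemma~\ref{lem:dict} gives a map $\psi_m\colon U_m\to V^\tr$.

\begin{proposition}\label{prop:family}
The map $\psi_m$ is holomorphic and has discrete fibers. Its image is $V_k$,
where $k=\gcd(m_2,r)$.
\end{proposition}

\begin{proof}
Let $N:=|\Delta\cap\ZZ^2|$. For $u\in U_m$, the equation of the curve
$\psi_m(u)$ is, up to a scalar, the only linear relation among the $N$
functions $\chi^w$, $w\in\Delta\cap\ZZ^2$, on $E$. So we can choose
$\zeta_1,\dots,\zeta_{N-1}\in\CC$, not lying over the $p_i$, such that the
matrix $(\chi^w(\zeta_j))$ has rank $N-1$. Near $u$, this matrix depends
holomorphically on the parameters and keeps its rank, and its kernel is the
value of $\psi_m$. Hence $\psi_m$ is holomorphic.

A curve of $V^\tr$ has finitely many labelings $\bp$. For each of them there
are countably many uniformizations $(E,p_1)\simeq(\CC/\Lambda_\tau,0)$ and
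lifts $\bz$ of $\bp$, and these data determine $\bc$. So the fibers of
$\psi_m$ are countable analytic sets, and therefore discrete.

For $[C]=\psi_m(\tau,\bz,\bc)$, Abel's isomorphism
$\Pic^0(E)\simeq\CC/\Lambda_\tau$ takes $t(C)$ to $\sum b_iz_i/r=-m_2/r$,
which has order $r/k$. Thus $\psi_m(U_m)\subseteq V_k$.

Conversely, let $(E;\bp;x,y)$ parametrize $[C]\in V_k$. The group
$\SL_2(\ZZ)$ acts transitively on the elements of any given order in
$(\QQ/\ZZ)^2$. Choosing a suitable basis of the period lattice, we can
therefore identify $(E,p_1)$ with $(\CC/\Lambda_\tau,0)$ so that
$t(C)=-m_2/r$. Lift the $p_i$ to $z_i\in\CC$. Since $\sum a_ip_i$ is
principal,
\[
\sum_{i=1}^l z_i\,(a_i,\,b_i/r)\equiv-(m_1,\,m_2/r)
\pmod{\Lambda_\tau\times\Lambda_\tau}.
\]
The vectors $(a_i,b_i/r)$ generate $\ZZ^2$, so by changing the lifts we can
turn this congruence into an equality, that is, $\sum z_ie_i=-m$. As
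$\sum e_i=0$, subtracting $z_1\in\Lambda_\tau$ from all the $z_i$ preserves
the equality and gives $z_1=0$. Finally, $x$ and $y$ have the same divisors as
the products in \eqref{eq:xy}, so \eqref{eq:xy} holds for some $\bc$. Then
$(\tau,\bz,\bc)\in U_m$, and its image is $[C]$.
\end{proof}

\begin{corollary}\label{cor:comp}
Taking closures gives a bijection from the non-empty sets $V_k$ to the
irreducible components of $V$.
\end{corollary}

\begin{proof}
Let $W$ be the smooth locus of $V^\tr$. By Theorem~\ref{thm:dim}, it is a
manifold of pure dimension $l$, and its connected components correspond to the
irreducible components of $V$ by taking closures. Suppose that
$V_k\ne\emptyset$, and let $m=(0,k)$, so that $V_k=\psi_m(U_m)$. Since
$\psi_m$ has discrete fibers and $\dim(V^\tr\setminus W)<l$, the closed
analytic set $\psi_m^{-1}(V^\tr\setminus W)$ is not all of $U_m$. Hence
$\psi_m^{-1}(W)$ is connected and dense in $U_m$. The map
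$\psi_m^{-1}(W)\to W$ is open, again because its fibers are discrete. Thus
$V_k\cap W$ is connected, open in $W$, and dense in $V_k$. These sets
partition $W$, so they are its connected components.
\end{proof}

\subsection{The construction of curves from interior points}

\begin{proposition}\label{prop:exist}
If $m\in\Delta^\circ\cap\ZZ^2$, then $U_m\ne\emptyset$.
\end{proposition}

\begin{proof}
Since $m$ is an interior point, we can write $m=\sum_{i=1}^l\lambda_iv_i$ with
all $\lambda_i>0$ and $\sum_{i=1}^l\lambda_i=1$. Extend the $\lambda_i$
periodically, and define an increasing sequence $(z_i)_{i\in\ZZ}$ of real
numbers by $z_1=0$ and $z_{i+1}=z_i+\lambda_i$. Then $z_{i+l}=z_i+1$, and
since $v_0=v_l=0$,
\[
\sum_{i=1}^lz_i(v_i-v_{i-1})=\sum_{i=1}^{l-1}(z_i-z_{i+1})v_i=-m .
\]
So $(\tau,(z_1,\dots,z_l),(1,1))\in P_m$ for every $\tau$, and the points
$p_1,\dots,p_l$ are distinct. We claim that (P2) holds when
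$\operatorname{Im}\tau$ is large.

Let $[v_\alpha,v_\beta]$ be a side with direction $e$, where
$\alpha<\beta<\alpha+l$ and $e_{\alpha+1}=\dots=e_\beta=e$. Let
$h_i:=\det(e,v_i-v_\alpha)$ be the height of $v_i$ above this side. By
convexity, $h_i=0$ for $\alpha\le i\le\beta$, and $h_i>0$ in the non-empty
range $\beta<i<\alpha+l$. Since $\det(e_i,e)=h_{i-1}-h_i$ and $|\theta|$ has
period $1$, formula \eqref{eq:xy} gives
\[
|\chi^e(\zeta)|=\prod_{\beta<i<\alpha+l}
\left|\frac{\theta(\zeta-z_{i+1})}{\theta(\zeta-z_i)}\right|^{h_i}.
\]
Let $\zeta$ lie in the real interval $(z_\alpha,z_{\beta+1})$. Then
$0<z_i-\zeta<1$ for $\beta<i\le\alpha+l$. As
$\operatorname{Im}\tau\to\infty$, the absolute value of the $i$-th ratio tends
to
\[
\frac{\sin\pi(z_{i+1}-\zeta)}{\sin\pi(z_i-\zeta)}
=\cos(\pi\lambda_i)+\sin(\pi\lambda_i)\cot\pi(z_i-\zeta),
\]
which is a positive and strictly increasing function of $\zeta$. Hence the
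limit of $|\chi^e|$ is strictly increasing on the interval, and takes distinct
values at $z_{\alpha+1},\dots,z_\beta$. So does $\chi^e$ once
$\operatorname{Im}\tau$ is large. There are finitely many sides, and the claim
follows.
\end{proof}

\subsection{The proof of the Main Theorem}\label{subsec:end}
The lattices satisfying condition (1) are the $M_k$ with $k\mid r$. By
Corollary~\ref{cor:comp}, it is enough to prove that, for each such $k$,
\[
\Delta^\circ\cap M_k\ne\emptyset\quad\Longleftrightarrow\quad
V_k\ne\emptyset .
\]

Suppose that $\Delta^\circ\cap M_k\neq\emptyset$, and take $m$ as in
Lemma~\ref{lem:point}. Then $V_k=\psi_m(U_m)$ by
Proposition~\ref{prop:family}, and this set is non-empty by
Proposition~\ref{prop:exist}.

Conversely, let $(E;\bp;x,y)$ parametrize $[C]\in V_k$. Since
$(r/k)\cdot t(C)=0$, the divisor $-\sum(b_i/k)p_i$ is principal. So $x=\xi^k$
for a rational function $\xi$ on $E$. Let $\Delta'$ be the image of $\Delta$
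under $(w_1,w_2)\mapsto(w_1,w_2/k)$. The vectors $(a_i,b_i/k)$ are integral
and primitive, so they are the steps between consecutive lattice points of
$\partial\Delta'$. The tuple $(E;\bp;\xi,y)$ satisfies (P1) for $\Delta'$. It
also satisfies (P2), because $(\xi^{a_i}y^{b_i/k})^k=x^{a_i}y^{b_i}$. By
Lemma~\ref{lem:dict}, the system $|\CO(\Delta')|$ contains an integral curve
of geometric genus one. Its arithmetic genus is then at least one, so
$\Delta'$ has an interior lattice point. Equivalently,
$\Delta^\circ\cap M_k\ne\emptyset$. \qed

\begin{remark}
The proof shows that, over $\CC$, the assignment
$m\mapsto\overline{\psi_m(U_m)}$ maps $\Delta^\circ\cap\ZZ^2$ onto the set of
irreducible components of $V$. The lattice attached to the component of $m$ is
$M_{\gcd(m_2,r)}=M_r+\ZZ m$, which is the affine lattice generated by $m$ and
$\partial\Delta\cap\ZZ^2$. Two interior points give the same component exactly
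when they give the same lattice.
\end{remark}

\end{document}
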